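\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\def\eps{\varepsilon}
\def\p{\partial}
\def\<{\langle}
\def\>{\rangle}
\def\dif{{\mathord{\rm d}}}
\def\e{\mathrm{e}}
\def\Lip{\operatorname{Lip}}
\def\TV{\mathrm{TV}}
\def\cA{\mathcal A}\def\cD{\mathcal D}\def\cF{\mathcal F}
\def\cK{\mathcal K}\def\cP{\mathcal P}\def\cR{\mathcal R}
\def\mB{\mathbb B}\def\mE{\mathbb E}\def\mH{\mathbb H}\def\mL{\mathbb L}
\def\mP{\mathbb P}\def\mT{\mathbb T}\def\mU{\mathbb U}\def\mX{\mathbb X}
\def\mY{\mathbb Y}\def\mZ{\mathbb Z}
\allowdisplaybreaks

\begin{document}

\title[Strong Feller property of stochastic Burgers equations]{Strong Feller property and uniform ergodicity of stochastic Burgers equations driven by highly degenerate or rough $\alpha$-stable noises}
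\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Burgers equation on the torus driven by an $\alpha/2$-subordinated Brownian motion, for any $\alpha\in(0,2]$. For a smooth noise acting on pairs $\cos kx$, $\sin kx$, we show that the strong Feller property holds if and only if the forced wave numbers have greatest common divisor one. Two forced modes are therefore enough. In this case the law of the solution converges exponentially in total variation, uniformly over all initial values. The same conclusions hold for every noise whose coefficients satisfy $\exp(-C|k|^{\vartheta})\le|\beta_k|\le C|k|^{-\theta'}$ with $\vartheta<2$ and $\theta'>-\frac12$.
\end{abstract}

\maketitle

\section{Introduction}

Two kinds of ergodic theorems are available for randomly forced fluid equations. When all Fourier modes, or all but finitely many, are forced with suitable strength, one proves the strong Feller property and obtains convergence in total variation (cf.\ \cite{EH,GM}). When only a few modes are forced, one uses the asymptotic strong Feller property of Hairer and Mattingly \cite{HM} and obtains convergence in a weaker sense. The purpose of this paper is to show that, for the Burgers equation, the stronger conclusions hold in the second situation as well.

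The equation, posed on $\mT=\mathbb R/(2\pi\mZ)$, is
\begin{align}\label{SBE}
\dif u_t=[u_t''-u_tu_t']\dif t+Q_\beta\dif L_t,\qquad u_0=\varphi.
\end{align}
Here $L_t$ is an $\alpha/2$-subordinated cylindrical Brownian motion, and $Q_\beta$ multiplies $\cos kx$ by $\beta_k$ and $\sin kx$ by $\beta_{-k}$ for $k\ge1$. Dong, Xu and Zhang \cite[Theorem 4.2]{DXZ} assumed
\begin{align}\label{old}
\alpha\in(1,2),\qquad c|k|^{-\theta}\le|\beta_k|\le C|k|^{-\theta'},\qquad \tfrac32<\theta'\le\theta<2.
\end{align}
They proved the strong Feller property and bounded the total variation distance to equilibrium by $C\e^{-\gamma t}(1+\|\varphi\|_{L^2})$. Irreducibility was later established in \cite{DWX}.

For degenerate forces, ergodicity is known for viscous conservation laws \cite{PS}, and for the 2D Navier--Stokes equations with subordinated noise \cite{PZZ}. For the Burgers equation one can also use positivity to synchronize trajectories without any non-degeneracy (cf.\ \cite{Si,Ro,DS}). Synchronization does not imply convergence in total variation. Recently, Liu and Xiang \cite{LX1} obtained the strong Feller property for the linear heat equation driven by a single Brownian motion; there it is necessary that no Fourier coefficient of the force vanishes. We know of no earlier proof of the strong Feller property for \eqref{SBE} with finitely many forced modes, even when the noise is Brownian.

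We shall allow every $\alpha\in(0,2]$ and assume one of the following.
\begin{enumerate}
\item[{\bf(H1)}] $\sum_k|\beta_k|\exp(\log^5|k|)<\infty$, and $\gcd\{k\ge1:\beta_k\beta_{-k}\neq0\}=1$.
\item[{\bf(H2)}] $\exp(-C|k|^{\vartheta})\le|\beta_k|\le C|k|^{-\theta'}$ for all $k$, with some $\vartheta\in(0,2)$ and $\theta'>-\frac12$.
\end{enumerate}
Our main result, Theorem \ref{Main}, gives the strong Feller property and an exponential bound in total variation that does not depend on $\varphi$. Condition (H1) covers a force acting on $\cos x$ and $\sin x$ alone, and its arithmetic part is sharp (Corollary \ref{iff}). Condition (H2) contains \eqref{old}, as well as noise that is white in space. We do not treat sequences that decay too slowly for (H1) and also violate the lower bound in (H2).

The approach is as follows. In a short time $\delta$, the heat flow damps all modes above $N\approx\delta^{-1/2}$. If the remaining modes can be controlled through the noise at a cost $\exp(\delta^{-\kappa})$ with $\kappa<1$, then a perturbation of the initial value can be halved infinitely often in finite time, at a finite total cost. This iteration is modelled on the Lebeau--Robbiano method of control theory \cite{LR,Mi}. Each step uses the regularized control of \cite{HM}, after conditioning on the subordinator as in \cite{Zh,PZZ}. The relation between such one-step estimates and weak observability inequalities is developed in \cite{LX2}. We work with the Cole--Hopf transform, as in \cite{Si,BCJ,Ro}.

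The main difficulty is the bound on the cost under (H1). Reaching the $N$-th mode takes about $N$ Lie brackets, and a Norris-type lemma would lose a power at each of them. Instead, we isolate the required bracket as the leading term of a holomorphic function of $\log(1/t)$, using the self-similarity of the noise. Potential theory in a half-plane then gives the cost $\exp(CN^{19/10})$.

Section 2 introduces the Cole--Hopf flow. Section 3 derives the strong Feller property from an observability condition, which is verified in Section 4. Section 5 contains the main theorem and its converse. The appendix treats a deterministic linear equation.

Throughout, $c$ and $C$ are positive constants that may vary from line to line. They may depend on $\alpha$, $\beta$ and the reference point $h_*$ introduced below, but not on $\delta$ or $N$. We write $\|\cdot\|$ for the norm of $L^2(\mT)$, $\<f,g\>=\int fg\,\dif x$ (bilinear for complex functions), $\Delta=\p_x^2$, and $f^\circ$ for $f$ minus its mean. The projection onto trigonometric polynomials of degree at most $n$ is $\Pi_n$. The total variation distance between mutually singular probability measures is $2$.

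\section{Preliminaries}

Let $\mH\subset L^2(\mT)$ and $\mX\subset C(\mT)$ be the subspaces of real functions with mean zero. For $k\ge1$ put $e_k=\pi^{-1/2}\cos kx$ and $e_{-k}=\pi^{-1/2}\sin kx$. Let $(W^k)_{k\ne0}$ be independent Brownian motions, and let $S$ be an independent subordinator with $\mE\e^{-rS_t}=\exp(-tr^{\alpha/2})$. Thus $S_t=t$ if $\alpha=2$. We write $\mE^S$ for the expectation given $S$. Set
$$
L_t:=\sum_kW^{-k}_{S_t}e_k,\qquad V_t:=\sum_k\sigma_kW^k_{S_t}e_k,\qquad \sigma_k:=\frac{\beta_{-k}}{2k},
$$
so that $Q_\beta L_t=-2V_t'$. The processes $(V_{ts})_{s\ge0}$ and $(t^{1/\alpha}V_s)_{s\ge0}$ have the same law.

From now on we assume that $|\sigma_k|\le C|k|^{-\frac12-\rho}$ for some $\rho\in(0,\frac14)$; each of (H1), (H2) implies this. Fix $p$ with $2<p<2/(1-\rho)$ and let $\mL:=L^p(0,1;C(\mT))$. Functions on a shorter time interval are extended by zero. Define
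$$
Y_{s,t}:=\int_s^t\e^{(t-r)\Delta}\dif V_r,\qquad Y_t:=Y_{0,t}.
$$

\begin{lemma}\label{conv}
The process $Y$ is c\`adl\`ag in $C(\mT)$, has no fixed jump times, and for $t\le1$,
$$
\mE^S\Big(\sup_{s\le t}\|Y_s\|_\infty^2+\|Y'1_{[0,t]}\|_\mL^2\Big)\le CS_t.
$$
\end{lemma}
\begin{proof}
We have $\sum_k\sigma_k^2|e_k(x)-e_k(y)|^2\le C|x-y|^{2\rho}$. Hence $\sum_k\sigma_kW^k_re_k$ is a Wiener process in $C^{\rho/2}(\mT)$, and Doob's inequality gives $\mE^S\sup_{s\le t}\|V_s\|^2_{C^{\rho/2}}\le CS_t$. The assertions about $Y$ follow from
$$
Y_t=V_t+\int_0^t\Delta\e^{(t-s)\Delta}V_s\dif s,\qquad \|\Delta\e^{t\Delta}f\|_\infty\le Ct^{\frac\rho4-1}\|f\|_{C^{\rho/2}}.
$$
Next consider the part of $Y_s'$ with frequencies $2^j\le|k|<2^{j+1}$. Given $S$, it is Gaussian with pointwise variance at most $C2^{j(2-2\rho)}\int_0^s\e^{-4^j(s-r)}\dif S_r$. Its supremum is comparable to its maximum over $C2^j$ points, which costs a factor $C\sqrt{j+1}$. By Minkowski's inequality, the last integral has norm at most $C2^{-4j/p}S_t$ in $L^{p/2}(0,t)$. So the $\mL$-norm of this part has conditional $L^p$-norm at most $C\sqrt{j+1}\,2^{j(1-\rho-2/p)}S_t^{1/2}$, which is summable in $j$.
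\end{proof}

For $b\in\mL$, let $\Gamma_t(b)$ be the solution operator of $\dot v=v''+2bv'+b^2v$, constructed in Theorem \ref{det}. For $0\le t-s\le1$ define
$$
U_{s,t}:=\e^{Y_{s,t}}\,\Gamma_{t-s}(Y'_{s,s+\cdot}).
$$
If $V$ is smooth in $x$, a direct computation shows that, with $X_t=V_t-V_s$,
\begin{align}\label{gauge}
U_{s,t}f=\e^{X_t}\tilde Z_t,\qquad \p_t\tilde Z_t=\e^{-X_t}\Delta\e^{X_t}\tilde Z_t=(\p_x+X_t')^2\tilde Z_t,\qquad\tilde Z_s=f.
\end{align}
This gives $U_{r,t}=U_{s,t}U_{r,s}$. For general $V$ the same identity holds almost surely, by applying it to $\Pi_nV$ and using Lemma \ref{conv}, with a slightly smaller $\rho$, for $V-\Pi_nV$. We use it to define $U_{s,t}$ for all $s\le t$. For $h\in C(\mT)$ put
$$
Z_t:=U_{0,t}\e^h,\qquad h_t:=(\log Z_t)^\circ,\qquad J_{s,t}r:=Z_t^{-1}U_{s,t}(Z_sr).
$$
Then $h_t$ is a Markov process on $\mX$, whose semigroup we denote by $\cR_t$. The solution of \eqref{SBE} will be $u_t=-2h_t'$.

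For $\delta\le1$ let
$$
\xi=\xi_\delta:=(Y_\delta,Y'1_{[0,\delta]})\in\mY:=C(\mT)\times\mL.
$$
Given $S$, this is a centred Gaussian vector with $\mE^S\|\xi\|_\mY^2\le CS_\delta$. Since $\mE(1\wedge S_\delta)\le C\mE(1-\e^{-S_\delta})\le C\delta$, for every $\eps>0$ we have
\begin{align}\label{small}
\mP(\|\xi_\delta\|_\mY>\eps\ \text{ or }\ S_\delta>1)\le C_\eps\delta.
\end{align}
Below, $\eta:=\frac1{100}$, and $c_0$ is the constant of Theorem \ref{det}.

\begin{lemma}\label{short}
Fix $h_*\in\mX$.
\begin{enumerate}[(i)]
\item We have $\sup_{t\le\tau}\|\log Z_t-h_*\|_\infty\le\|h-h_*\|_\infty+o_\tau$, where $o_\tau$ does not depend on $h$ and tends to zero in probability as $\tau\to0$.
\item There is $\eps_0\in(0,c_0)$ such that, if $\delta$ is small, $\|\xi_\delta\|_\mY\le\eps_0$ and $\|h-h_*\|_\infty\le2\eta$, then
$\|J_{0,\delta}-\e^{\delta\Delta}\|_{L^2\to L^2}\le\frac1{16}$.
\end{enumerate}
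\end{lemma}
\begin{proof}
By positivity, $\|\log U_{0,t}\e^h-\log U_{0,t}\e^{h_*}\|_\infty\le\|h-h_*\|_\infty$. By Theorem \ref{det}, $U_{0,t}=\e^{t\Delta}+O(\|\xi_t\|_\mY)$ on $L^2$ and on $C(\mT)$. Together with Lemma \ref{conv}, this gives (i). For (ii), write
$$
J_{0,\delta}=(\e^{h_*}/Z_\delta)\,(\e^{-h_*}U_{0,\delta}\e^{h_*})\,\e^{h-h_*}.
$$
By Schur's test and the uniform continuity of $h_*$, the operator $\e^{-h_*}\e^{\delta\Delta}\e^{h_*}-\e^{\delta\Delta}$ tends to zero in norm. Hence the norm in (ii) is at most $\e^{4\eta}-1+C\eps_0+o(1)$, and $\e^{4\eta}-1<\frac1{16}$.
\end{proof}

We also need the following weak Harnack inequalities.

\begin{lemma}\label{pot}
Let $u\ge0$ be superharmonic.
\begin{enumerate}[(i)]
\item If $u$ is defined on $\{\operatorname{Re}z>0\}$, then $\int_1^2u(x)\dif x\le Cr\,u(r)$ for all $r\ge1$.
\item If $u$ is defined on $\{|z|<5\}$, then $\int_{-1}^1u(x)\dif x\le Cu(z)$ for all $|z|\le4$.
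\end{enumerate}
\end{lemma}
\begin{proof}
By the Riesz and Herglotz representations \cite{AG}, $u$ is a positive superposition of Green functions and Poisson kernels, including $\operatorname{Re}z$ in case (i). So it suffices to consider these functions. For the Poisson kernels the bounds are immediate. In case (i), the Green function $G(z,a)=\log(|z+\bar a|/|z-a|)$ satisfies, for $x>0$,
$$
\frac{2x\operatorname{Re}a}{|x+\bar a|^2}\le G(x,a)\le\frac{2x\operatorname{Re}a}{|x-a|^2}.
$$
Using the integrability of the logarithm when $\operatorname{dist}(a,[1,2])\le\frac12$, we get
$$
\int_1^2G(x,a)\dif x\le\frac{C\operatorname{Re}a}{1+|a|^2}\le Cr\,G(r,a).
$$
In case (ii), the Green function satisfies $\int_{-1}^1G(x,a)\dif x\le C(5-|a|)\le CG(z,a)$.
\end{proof}

\section{Strong Feller property under an observability condition}

Fix $\delta\le1$ and condition on $S$. Let $\mU:=L^2(0,S_\delta;\ell^2)$. For $a\in\mU$, the Cameron--Martin shift of $W$ by $\int_0^\cdot a$ changes $V$ by
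$$
V^a_t:=\sum_k\sigma_ke_k\int_0^{S_t}a_k(r)\dif r.
$$
Let $Y^a$ and $\xi^a$ be the corresponding changes of $Y$ and $\xi$. As for any Gaussian vector, $\|\xi^a\|_\mY\le(\mE^S\|\xi\|^2_\mY)^{1/2}\|a\|_\mU$. Writing $\xi=(\xi^{(1)},\xi^{(2)})$, we have
$$
h_\delta=\Psi(h,\xi):=\big(\xi^{(1)}+\log\Gamma_\delta(\xi^{(2)})\e^h\big)^\circ,\qquad D_h\Psi\,r=(J_{0,\delta}r)^\circ.
$$
By Theorem \ref{det}, the first two $\xi$-derivatives of $\Psi$ are bounded on $\{\|\xi\|_\mY\le c_0\}$, uniformly in $\delta$ and in $h$ from a bounded set. On this event, the Malliavin derivative of $h_\delta$ is
$$
\cA:\mU\to\mH,\qquad\cA a:=D_\xi\Psi(h,\xi)\,\xi^a.
$$

For $h_*\in\mX$ let $\mB:=\{h\in\mX:\|h-h_*\|_\infty\le\eta\}$. We consider the following condition.
\begin{enumerate}
\item[{\bf(O)}] There is $\kappa\in(0,1)$ such that, for every $h_*\in\mX$, the probability of the event
\begin{align}\label{obs}
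\|\e^{\delta\Delta}m\|\le\exp(\delta^{-\kappa})\|\cA^*m\|_\mU+\tfrac18\|m\|\quad\text{for all }m\in\mH
\end{align}
tends to one as $\delta\to0$, uniformly in $h\in\mB$.
\end{enumerate}

\begin{theorem}\label{SF}
Under {\rm(O)}, for every $t>0$ the map $h\mapsto\cR_t(h,\cdot)$ is continuous on $\mX$ in total variation.
\end{theorem}
\begin{proof}
Fix $h_*$. We proceed in two steps.

(Step 1). Let $\chi_0:\mathbb R\to[0,1]$ be Lipschitz, equal to $1$ on $[0,\eps_0/2]$ and to $0$ on $[\eps_0,\infty)$. Put
$$
\chi:=\chi_0(\|\xi\|_\mY)1_{\{S_\delta\le1\}},\qquad\tilde\cR_\delta\Phi(h):=\mE(\chi\Phi(h_\delta)).
$$
We claim that for small $\delta$, every Lipschitz $\Phi:\mH\to[-1,1]$ and all $h,\tilde h\in\mB$,
\begin{align}\label{one}
|\tilde\cR_\delta\Phi(h)-\tilde\cR_\delta\Phi(\tilde h)|\le\big(C\exp(4\delta^{-\kappa})+\tfrac12\Lip\Phi\big)\|h-\tilde h\|.
\end{align}
By pointwise approximation we may take $\Phi$ smooth and cylindrical. Since $\mB$ is convex, it suffices to bound the derivative at $h\in\mB$ in a direction $r\in\mX$ with $\|r\|=1$. Set $\lambda:=\frac1{64}\exp(-2\delta^{-\kappa})$ and
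$$
y:=\e^{\delta\Delta}r,\qquad a:=\cA^*(\cA\cA^*+\lambda)^{-1}y,\qquad m:=y-\cA a=\lambda(\cA\cA^*+\lambda)^{-1}y.
$$
We always have $\|m\|\le1$. On the event \eqref{obs},
$$
\|m\|^2+\lambda^{-1}\|\cA^*m\|_\mU^2=\<m,y\>\le\|\e^{\delta\Delta}m\|\le\tfrac18\big(\lambda^{-1/2}\|\cA^*m\|_\mU+\|m\|\big),
$$
so $\|m\|\le\frac14$ there. By Lemma \ref{short}(ii) and (O), for small $\delta$,
\begin{align}\label{rem}
\mE\big(\chi\|(J_{0,\delta}r)^\circ-\cA a\|\big)\le\tfrac1{16}+\tfrac14+o(1)\le\tfrac12.
\end{align}

Given $S$, the vector $\chi a$ is a function of $\xi$ whose supremum and Lipschitz constant are at most $C\lambda^{-2}$. A Lipschitz function $F$ of $\xi$ with values in a Hilbert space is Malliavin differentiable, with $\mE^S\|DF\|^2_{\rm H.S.}\le(\Lip F)^2\,\mE^S\|\xi\|_\mY^2$. This follows from Rademacher's theorem applied to the partial sums of the Gaussian series of $\xi$. Therefore the Skorokhod integral satisfies (cf.\ \cite[Proposition 1.3.1]{Nu})
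$$
\mE^S|D^*(\chi a)|^2\le\mE^S\|\chi a\|^2_\mU+\mE^S\|D(\chi a)\|_{\rm H.S.}^2\le C\lambda^{-4}.
$$
On a neighbourhood of the support of $\chi$, $\Phi(h_\delta)$ agrees with a bounded Lipschitz function of $\xi$. We may thus integrate by parts:
$$
\nabla_r\tilde\cR_\delta\Phi(h)=\mE\big(\Phi(h_\delta)D^*(\chi a)\big)+\mE\big(\chi\<\nabla\Phi(h_\delta),(J_{0,\delta}r)^\circ-\cA a\>\big).
$$
With \eqref{rem}, this proves \eqref{one}.

(Step 2). Choose $q\in(1,1/\kappa)$ and a large integer $j_0$. Put
$$
\delta_j:=j^{-q},\qquad t_j:=\sum_{j_0<i\le j}\delta_i,\qquad\tau:=\lim_jt_j.
$$
Let $\Phi:\mH\to[-1,1]$ be Lipschitz and $n>j_0$. Set $\Phi_n:=\Phi$. For $j=n,\dots,j_0+1$, let $\Phi_{j-1}:\mH\to[-1,1]$ be an extension of $(\tilde\cR_{\delta_j}\Phi_j)|_\mB$ with the same Lipschitz constant. By \eqref{one},
$$
\Lip\Phi_{j_0}\le K_{j_0}+2^{j_0-n}\Lip\Phi,\qquad K_{j_0}:=C\sum_{j>j_0}2^{j_0+1-j}\exp(4j^{q\kappa})<\infty.
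$$
Suppose $\|h-h_*\|_\infty\le\eta/4$, and let $E_j$ be the event that $h_{t_i}\in\mB$ for $j_0\le i\le j$. By Lemma \ref{short}(i), $\mP(E_n^c)\le\mP(o_\tau>\eta/4)$. By the Markov property and \eqref{small},
$$
\big|\mE\big(\Phi_j(h_{t_j})-\Phi_{j-1}(h_{t_{j-1}});E_{j-1}\big)\big|\le C\delta_j.
$$
Summing over $j$, we obtain
$$
|\mE\Phi(h_{t_n})-\Phi_{j_0}(h)|\le C\tau+2\mP(o_\tau>\eta/4)=:\eps_{j_0}.
$$
Now let $n\to\infty$, so that $h_{t_n}\to h_\tau$ almost surely, and take the supremum over $\Phi$. Since the total variation distance does not increase with time, for all $t\ge\tau$,
$$
\|\cR_t(h,\cdot)-\cR_t(h_*,\cdot)\|_\TV\le K_{j_0}\|h-h_*\|+2\eps_{j_0}.
$$
Both $\tau$ and $\eps_{j_0}$ tend to zero as $j_0\to\infty$. The theorem follows on letting $h\to h_*$ and then $j_0\to\infty$.
\end{proof}

\section{Observability for rough and for highly degenerate noises}

In this section $h\in\mB$ and $N:=\lceil2\delta^{-1/2}\rceil$ is large. An event is called \emph{likely} if its probability tends to one as $\delta\to0$, uniformly in $h$. Note that
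\begin{align}\label{high}
\|\e^{\delta\Delta}m\|\le\|\Pi_N\e^{\delta\Delta/2}m\|+\e^{-4}\|m\|.
\end{align}

\begin{proposition}\label{P2}
{\rm(H2)} implies {\rm(O)}.
\end{proposition}
\begin{proof}
Let $s:=\delta-\delta^4$. It is likely that $\|\xi\|_\mY\le c_0$ and $S_\delta-S_s\ge\delta^{16/\alpha}$. Given $y\in\Pi_N\mH$ with $\|y\|=1$, take
$$
a_k:=\frac{\<y,e_k\>}{\sigma_k(S_\delta-S_s)}1_{(S_s,S_\delta]},\qquad\text{so that}\qquad V_t^a=\frac{(S_t-S_s)^+}{S_\delta-S_s}\,y.
$$
Then $\|a\|_\mU\le CN\exp(CN^\vartheta)\delta^{-8/\alpha}\le\exp(\delta^{-\kappa})$ for any fixed $\kappa\in(\vartheta/2,1)$. Moreover,
$$
\|Y^a_\delta-y\|\le N^2\delta^4,\qquad\|(Y^a)'1_{[0,\delta]}\|_\mL\le CN^{3/2}\delta^{4/p},
$$
and both bounds tend to zero because $p<4$. By the formula for $\Psi$, $\|\cA a-y\|=o(1)$ uniformly in $y$. By duality, $\|\Pi_Nm\|\le\exp(\delta^{-\kappa})\|\cA^*m\|_\mU+o(1)\|m\|$. Now use \eqref{high}.
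\end{proof}

For the rest of the section we assume (H1). Fix a finite set $\cK\subset\{k\ge1:\beta_k\beta_{-k}\ne0\}$ with greatest common divisor one. Define
$$
w_k:=\exp\big(\log^5(\e^4+|k|)-4^5\big),\qquad\|f\|_w^2:=2\pi\sum_{k\in\mZ}w_k^2|\hat f_k|^2,\qquad|f|_w:=\sum_{k\in\mZ}w_k|\hat f_k|.
$$
Since $\log^5$ is concave on $[\e^4,\infty)$, we have $w_{k+l}\le w_kw_l$. Hence $\|fg\|_w\le|f|_w\|g\|_w$. By (H1),
\begin{align}\label{Vw}
\mE^S\sup_{s\le t}|V_s|_w\le\mE^S\sup_{s\le t}|V_s'|_w\le CS_t^{1/2}.
\end{align}
We use the scales
$$
R:=\lceil\exp(2N^{2/5})\rceil,\quad M:=R^2,\quad T:=N^{9/10},\quad d:=2\e^{-T},\quad\ell:=N^{19/10}.
$$
For large $N$ they satisfy
\begin{align}\label{scales}
\sup_{|k|>R}k^2/w_k\le\e^{-N^2},\qquad M^3d\le\e^{-T/2}\le\delta/4.
\end{align}

Let $\Delta_M:=\Delta\Pi_M$. For a path $X$, we truncate \eqref{gauge} to the operator equation
$$
\dot G_t=\e^{-X_t}\Delta_M\e^{X_t}G_t,\qquad G_0=I.
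$$
If $tM^2\le1$ and $\sup_{s\le t}|X_s|_w\le1$, then
\begin{align}\label{G}
\|G_t^{\pm1}-I\|\le CM^2t
\end{align}
in the operator norms of $\|\cdot\|$ and $\|\cdot\|_w$, and the same holds for the adjoints. Put
$$
O_k(t;\psi,z):=\<\psi,G_t^{-1}\e^{ikx}G_tz\>.
$$
The next lemma is the key estimate. It shows that the $j$-th mode of $\psi z$ becomes visible in the forced modes within the very short time $d$.

\begin{lemma}\label{key}
Take $X=V$. Let $\psi,z$ be real and deterministic, with $\|\psi\|_w,\|z\|_w\le1$ and $|\<\psi,\e^{ijx}z\>|\ge\e^{-N}$ for some $1\le j\le N$. Then, for large $N$ and with constants independent of $\psi,z,j$,
$$
\mP\Big(\sum_{k\in\cK}\int_0^d|O_k(t;\psi,z)|^2\dif S_t\ge\e^{-C\ell}\Big)\ge c.
$$
\end{lemma}
\begin{proof}
Write $\pm\cK:=\cK\cup(-\cK)$. Since $\gcd\cK=1$, there is a representation
$$
j=k_0+\sum_{k\in\pm\cK}k\nu_k,\qquad k_0\in\pm\cK,\quad\nu_k\in\{0,1,2,\dots\},\qquad n:=\sum_k\nu_k.
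$$
For all but finitely many $j\ge1$ we can, and do, use only elements of $\cK$. For each exceptional $j$ we fix one representation. Thus $n\le N$ for large $N$. As $|O_{-k}|=|O_k|$, it suffices to bound $O_{k_0}$ from below. The proof has four steps.

(Step 1). We first expand $O_{k_0}$. For $\tau\in\mathbb C$ and a complex path $X$ on $[0,1]$, let $G$ be the time-one solution operator generated by $\tau\e^{-X_s}\Delta_M\e^{X_s}$, and put
$$
F(\tau,X):=\<\psi,G^{-1}\e^{ik_0x}Gz\>.
$$
By self-similarity,
\begin{align}\label{law}
O_{k_0}(t;\psi,z)\ \text{ has the law of }\ F(t,t^{1/\alpha}V).
\end{align}
For $|\tau|\le M^{-2}$ and $\sup_s\|X_s\|_\infty\le1$, the function $F$ is holomorphic and bounded by $C$. It is also $C$-Lipschitz in $\psi,z\in L^2$ and in $X$ for the supremum norm. By \eqref{scales}, if $\sup_s|X_s|_w\le1$, then applying $\Pi_R$ to $\psi$, $z$ and $X$ changes $F$ by at most $C\e^{-N^2}$. This is negligible compared with $\e^{-C\ell}$. Until the end of Step 3 we therefore suppose that $\psi$, $z$ and all paths have degree at most $R$, and that $|\<\psi,\e^{ijx}z\>|\ge\frac12\e^{-N}$.

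With $H_s:=\e^{-\lambda X_s}\Delta_M\e^{\lambda X_s}$, we have
\begin{align*}
F(\tau,\lambda X)&=\sum_{m\ge0}\tau^m\int_{0<s_1<\dots<s_m<1}\big\<\psi,[\cdots[\e^{ik_0x},H_{s_m}],\dots,H_{s_1}]z\big\>\dif s\\
&=:\sum_{m,l\ge0}F_{m,l}(X)\tau^m\lambda^l,
\end{align*}
where $F_{m,l}$ is homogeneous of degree $l$. If $l\le R-2$, every $\Delta_M$ in $F_{m,l}$ acts on a trigonometric polynomial of degree at most $(l+2)R\le M$. For these terms we may replace $H_s$ by $(\p_x+\lambda X_s')^2$.

Regard differential operators as polynomials in $(\lambda,\p_x)$ with coefficients depending on $x$. Commutation with $(\p_x+\lambda X_s')^2$ raises the total degree by at most one. On the part of top degree, with $\p_x$ replaced by a variable $q$, it acts as the vector field
\begin{align}\label{field}
2(q+\lambda X_s')(\lambda X_s''\,\p_q-\p_x).
\end{align}
So an $m$-fold commutator has total degree at most $m$, and
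\begin{align}\label{vanish}
F_{m,l}=0\qquad\text{if }m<l\le R-2.
\end{align}
Moreover, the coefficient of $\lambda^n$ in an $n$-fold commutator is a multiplication operator, obtained by setting $q=0$ in its top part. Let $(x(s),q(s))$ be the flow of \eqref{field}, with $\lambda=1$, started at $(x,0)$. The Picard expansion of $\exp(ik_0x(1))$ consists of the same time-ordered integrals. Hence $F_{n,n}(X)=\<\psi,a_nz\>$, where $a_n(x)$ is the term of degree $n$ in $X$ of $\exp(ik_0x(1))$.

(Step 2). We compute $a_n$ for
$$
X_s=f(s)g,\qquad g=\sum_{k\in\pm\cK}g_k\e^{ikx},\quad g_k\in\mathbb C,
$$
where $f$ is nondecreasing and c\`adl\`ag, $f(0)=0$, and $f=1$ on $[\eps,1]$ for some $\eps\le\frac12$. Along the flow, $v:=q+fg'(x)$ satisfies $\dot x=-2v$ and $\dif v=g'(x)\dif f$. So $y(t):=i(x(t)-x)$ solves
\begin{align}\label{y}
y(t)=2\int_0^t(t-s)\sum_{k\in\pm\cK}kg_k\e^{ikx}\e^{ky(s)}\dif f(s).
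\end{align}
Thus $y$ is a power series in the variables $g_k\e^{ikx}$. It follows that the coefficient of $g^\nu:=\prod_kg_k^{\nu_k}$ in $\exp(ik_0x+k_0y(1))$ has the form $c_j(f)\e^{ijx}$.

If $j$ is not exceptional, set $g_k=0$ for $k<0$. All coefficients in \eqref{y} are then nonnegative, and $2\int_0^1(1-s)\dif f(s)\ge1$. Keeping only the linear part of $y(1)$, we find $c_j(f)\ge\prod_k(k_0k)^{\nu_k}/\nu_k!\ge1/n!$.

If $j$ is exceptional, we use that each coefficient of $y(s)$ is $O(\eps)$ for $s\le\eps$, uniformly in $f$. This gives $c_j(f)=\prod_k(2k_0k)^{\nu_k}/\nu_k!+O(\eps)$. We fix $\eps$, depending only on $\cK$, so small that these finitely many coefficients stay away from zero. In all cases,
\begin{align}\label{cj}
|c_j(f)|\ge c/N!.
\end{align}

(Step 3). We now isolate this coefficient. Take $f(s):=1\wedge(S_s/S_\eps)$ and write
$$
V_s=f(s)\sum_{k\in\pm\cK}\gamma_ke_k+\tilde V_s,\qquad\gamma_k:=\sigma_kW^k_{S_\eps}.
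$$
Given $S$, the Gaussian vector $\gamma$ is independent of $\tilde V$. By \eqref{Vw}, with probability at least $\frac12$ we have $C^{-1}\le S_\eps\le C$ and $\sup_{s\le1}|\tilde V_s|_w\le C$. Fix such a pair $(S,\tilde V)$. The conditional density of $\gamma$ is then at least $c$ on the cube $[-1,1]^{\pm\cK}$. Define
$$
\cF(\zeta,g):=F\big(\e^{-\zeta},\e^{-\zeta/\alpha}(fg+\tilde V)\big),\qquad\zeta_0:=3\log M,
$$
and let $\cF_\nu(\zeta)$ be the coefficient of $g^\nu$ in $\cF(\zeta,g)$.

For $g$ in a fixed bounded set and large $N$, the function $F(\tau,\lambda(fg+\tilde V))$ is bounded by $C$ on $|\tau|\le2\e^{-\zeta_0}$, $|\lambda|\le2\e^{-\zeta_0/\alpha}$. By Cauchy's estimates,
$$
\cF_\nu(\zeta_0+\zeta)=\sum_{m,l}b_{m,l}\,\e^{-(m+l/\alpha)\zeta},\qquad|b_{m,l}|\le C2^{-m-l}.
$$
By homogeneity, $b_{m,l}=0$ for $l<n$. Put $n_\alpha:=n(1+1/\alpha)$. Every nonzero term other than $(n,n)$ has $m+l/\alpha\ge n_\alpha+1$. For $l\le R-2$ this follows from \eqref{vanish}, and for $l>R-2$ from $R\gg N$. Finally, $b_{n,n}$ does not involve $\tilde V$, since $g^\nu$ already has degree $n$. By Step 2 and \eqref{cj},
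$$
|b_{n,n}|=\e^{-n_\alpha\zeta_0}\,|c_j(f)\<\psi,\e^{ijx}z\>|\ge\exp(-C_1N^{7/5}).
$$

Consequently $\Theta(\zeta):=\e^{n_\alpha\zeta}\cF_\nu(\zeta_0+\zeta)$ is holomorphic on $\{\operatorname{Re}\zeta>0\}$, with
$$
|\Theta(\zeta)|\le C,\qquad|\Theta(\zeta)-b_{n,n}|\le C\e^{-\operatorname{Re}\zeta}.
$$
At $\zeta_1:=2C_1N^{7/5}$ we thus have $|\Theta(\zeta_1)|\ge\e^{-\zeta_1}$. Apply Lemma \ref{pot}(i) to $u(\zeta):=\log(C/|\Theta(T\zeta)|)$ with $r=\zeta_1/T$:
$$
\int_1^2u(x)\dif x\le C\zeta_1^2/T\le C\ell.
$$
Also $n_\alpha T\le C\ell$. Hence $|\cF_\nu(\zeta)|\ge\e^{-C\ell}$ on at least half of the interval $[\zeta_0+T,\zeta_0+2T]$.

For each such $\zeta$, Cauchy's estimate gives a $g$ with all $|g_k|=1$ and $|\cF(\zeta,g)|\ge\e^{-C\ell}$. Its coordinates in the basis $(e_k)_{k\in\pm\cK}$ have modulus at most $2\sqrt\pi<4$. We apply Lemma \ref{pot}(ii) to $\log(C/|\cF(\zeta,\cdot)|)$ in each of these coordinates in turn. It follows that $|\cF(\zeta,\sum_k\gamma_ke_k)|\ge\e^{-C\ell}$ on at least half of the cube.

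Now integrate over $\zeta$, $\gamma$ and $(S,\tilde V)$. By Fubini's theorem and \eqref{law}, there is a deterministic $t\in(0,\e^{-T}]$ such that
\begin{align}\label{point}
\mP\big(|O_{k_0}(t;\psi,z)|\ge\e^{-C_2\ell}\big)\ge c.
\end{align}
The projection $\Pi_R$ has been removed here, as Step 1 permits, because $\sup_{s\le1}|V_s|_w\le C$ on the events used.

(Step 4). Let $d':=\e^{-(C_2+1)\ell}$, so that $t+d'\le d$. It is likely that $\sup_{s\le d}|V_s|_w\le1$, and then $O_{k_0}$ is $CM^2$-Lipschitz on $[0,d]$. It is also likely that $S_{t+d'}-S_t\ge(d')^{4/\alpha}$. On the intersection of these events with the one in \eqref{point}, we have $|O_{k_0}|\ge\frac12\e^{-C_2\ell}$ on $[t,t+d']$. The lemma follows.
\end{proof}

Lemma \ref{key} concerns one fixed test function. To treat all of them at once, we repeat it on many consecutive time intervals.

\begin{theorem}\label{P1}
{\rm(H1)} implies {\rm(O)}, with any $\kappa\in(\frac{19}{20},1)$.
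\end{theorem}
\begin{proof}
We work on the likely event where $\|\xi\|_\mY\le c_0$, $S_\delta\le1$ and $\sup_{t\le\delta}|V'_t|_w\le\frac12$. For $m\in\mH$ with $\|m\|=1$, put $\psi_t:=U_{t,\delta}^*(m/Z_\delta)$.

(Step 1). We identify $\cA^*$. Take $s=0$ in \eqref{gauge}, and let $\tilde Z^a$ be the derivative of $\tilde Z$ in the direction $V^a$. Then $r:=\tilde Z^a+V^a\tilde Z$ solves $\dif r=(\p_x+V')^2r\,\dif t+\tilde Z\,\dif V^a$, and $\e^Vr$ is the derivative of $Z$. By Duhamel's formula,
$$
\<m,\cA a\>=\int_0^\delta\<\psi_tZ_t,\dif V^a_t\>.
$$
Changing variables from the time $S_t$ to $t$, we get
\begin{align}\label{Astar}
\|\cA^*m\|_\mU^2=\sum_k\sigma_k^2\int_0^\delta\<\psi_t,e_kZ_t\>^2\dif S_t\ge c\sum_{k\in\cK}\int_0^\delta|\<\psi_t,\e^{ikx}Z_t\>|^2\dif S_t.
\end{align}

(Step 2). We compare these integrands with $O_k$. First, for $0\le t_1<t_2\le\delta$ with $t_2-t_1\ge\delta/4$,
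\begin{align}\label{smooth}
\|U_{t_1,t_2}f\|_w+\|U_{t_1,t_2}^*f\|_w\le\exp(C\log^5N)\|f\|.
\end{align}
To see this, write the generator in \eqref{gauge} as $\Delta+X'\p_x+\p_xX'+(X')^2$, where $|X'|_w\le1$. Use the submultiplicative weights $\omega_k(t):=(w_k\wedge K)^{(t-t_1)/(t_2-t_1)}$ with $K\ge1$. The energy estimate for the Fourier coefficients $\tilde Z_k$ reads
$$
\frac12\frac{\dif}{\dif t}\sum_k\omega_k^2|\tilde Z_k|^2\le\sum_k\Big(\frac4\delta\log w_k-\frac{k^2}2+C\Big)\omega_k^2|\tilde Z_k|^2.
$$
Since $\sup_k(4\log w_k-\delta k^2/2)\le C\log^5N$, the bound for $U$ follows on letting $K\to\infty$. For $U^*$, reverse time and replace $X$ by $-X$.

By \eqref{smooth} and $Z_\delta\ge c$, there is $\Lambda=\exp(C\log^5N)$ such that $\|Z_t\|_w,\|\psi_t\|_w\le\Lambda$ on $[\delta/2,3\delta/4]$. Put
$$
s:=\delta/2,\qquad z:=Z_s/\Lambda,\qquad X_t:=V_{s+t}-V_s,
$$
and define $G_t$ and $O_k$ with this path. By \eqref{scales}, for $t\le Md$ the functions $\e^{-X_t}Z_{s+t}$ and $\e^{X_t}\psi_{s+t}$ solve the equations of $G_tZ_s$ and $(G_t^{-1})^*\psi_s$ respectively, up to source terms of $L^2$-norm at most $C\Lambda\e^{-N^2}$. By \eqref{G},
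\begin{align}\label{compare}
\big|\Lambda^{-2}\<\psi_{s+t},\e^{ikx}Z_{s+t}\>-O_k(t;\psi_s/\Lambda,z)\big|\le C\e^{-N^2},\qquad t\le Md.
\end{align}

(Step 3). Condition on the noise up to time $s$. Then $z$ is fixed, and we may suppose $\|z\|_w\le1$. Let
$$
\cD:=\Big\{\psi\text{ real}:\ \|\psi\|_w\le1,\ \max_{1\le j\le N}|\<\psi,\e^{ijx}z\>|\ge\e^{-\sqrt N}\Big\}.
$$
Take a maximal subset of $\cD$ whose images under $\Pi_R$ are $\e^{-N^2}$-separated in $L^2$. It has at most $\exp(CRN^2)$ elements, and by \eqref{scales} it is a $3\e^{-N^2}$-net of $\cD$.

Fix $\psi$ in the net. For $0\le l<M$ put
$$
\psi^l:=\e^{-X_{ld}}(G_{ld}^{-1})^*\psi,\qquad z^l:=\e^{X_{ld}}G_{ld}z.
$$
These depend only on the noise up to time $s+ld$. If $|X|_w\le1$ on $[0,ld]$, then \eqref{G} and \eqref{scales} give $\|\psi^l\|_w,\|z^l\|_w\le C$ and
$$
\max_{1\le j\le N}|\<\psi^l,\e^{ijx}z^l\>|\ge\e^{-\sqrt N}-C\e^{-T/2}\ge\tfrac12\e^{-\sqrt N}.
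$$
Moreover, $O_k(ld+t;\psi,z)$ equals $O_k(t;\psi^l,z^l)$ computed with the path $X_{ld+\cdot}-X_{ld}$. So Lemma \ref{key} applies conditionally to $(\psi^l/C,z^l/C)$ on each interval $[ld,(l+1)d]$. The probability that $|X|_w\le1$ on $[0,Md]$ and that its event fails on all $M$ intervals is at most $(1-c)^M$.

Since $M=R^2$, we have $\exp(CRN^2)(1-c)^M\to0$. Take a union bound over the net, and use that $O_k$ is $C$-Lipschitz in $\psi\in L^2$ and that $\ell=o(N^2)$. We conclude that it is likely that
\begin{align}\label{all}
\sum_{k\in\cK}\int_0^{Md}|O_k(t;\psi,z)|^2\dif S_{s+t}\ge\e^{-C\ell}\quad\text{for all }\psi\in\cD.
\end{align}

(Step 4). By Lemma \ref{short}, with part (ii) applied on $[s,\delta]$, it is also likely that $\|J_{s,\delta}-\e^{\delta\Delta/2}\|_{L^2\to L^2}\le\frac1{16}$. On all these events, consider any unit vector $m\in\mH$.

If $\psi_s/\Lambda\in\cD$, then \eqref{Astar}, \eqref{compare} and \eqref{all} give $\|\cA^*m\|_\mU\ge\e^{-C\ell}\ge\exp(-\delta^{-\kappa})$. So \eqref{obs} holds for $m$.

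Otherwise, note that $\psi_sZ_s=J_{s,\delta}^*m$ is real, and has mean zero because $J_{s,\delta}1=1$. Hence
$$
\|\Pi_NJ_{s,\delta}^*m\|\le C\sqrt N\Lambda^2\e^{-\sqrt N}=o(1).
$$
By \eqref{high}, $\|\e^{\delta\Delta}m\|\le\frac1{16}+o(1)+\e^{-4}\le\frac18$. So \eqref{obs} holds in this case too.
\end{proof}

\section{Uniform exponential ergodicity of stochastic Burgers equations}

By a solution of \eqref{SBE} we mean a process with paths in $L^p_{\rm loc}([0,\infty);L^\infty(\mT))$ such that, for all $t$ and in the sense of distributions,
\begin{align}\label{mild}
u_t=\e^{t\Delta}\varphi-\frac12\int_0^t\p_x\e^{(t-s)\Delta}(u_s^2)\dif s+\int_0^t\e^{(t-s)\Delta}Q_\beta\dif L_s.
\end{align}
Under \eqref{old}, the solution of \cite{DXZ} is of this kind, since locally in time it satisfies $\|u_t\|_\infty=O(t^{-1/4})$.

\begin{theorem}\label{Main}
Let $\alpha\in(0,2]$, and assume {\rm(H1)} or {\rm(H2)}.
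\begin{enumerate}[(i)]
\item For every $\varphi\in\mH$, equation \eqref{SBE} has a unique solution. For each $t$ it belongs to $\mH$ almost surely, and it defines a Markov semigroup $\cP_t$ on $\mH$.
\item For every $t>0$, the map $\varphi\mapsto\cP_t(\varphi,\cdot)$ is continuous on $\mH$ in total variation. In particular, $\cP_t$ is strong Feller.
\item There is a unique invariant probability measure $\mu$, and for some $C,\gamma_*>0$,
\begin{align}\label{unif}
\sup_{\varphi\in\mH}\|\cP_t(\varphi,\cdot)-\mu\|_\TV\le C\e^{-\gamma_*t},\qquad t\ge0.
\end{align}
\end{enumerate}
\end{theorem}
\begin{proof}
(Step 1). We prove (i), using only the upper bound on $\sigma_k$ from Section 2. Let $h\in\mX$ be given by $-2h'=\varphi$. By Theorem \ref{det}(iv) with $b=Y'$, applied on successive unit intervals, $u_t:=-2h_t'$ has the required integrability and solves \eqref{mild}.

If two solutions $u,\tilde u$ agree up to time $t_0$, Young's inequality gives
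$$
\|u-\tilde u\|_{L^p(I;L^\infty)}\le C\|u+\tilde u\|_{L^p(I;L^\infty)}\|u-\tilde u\|_{L^p(I;L^\infty)}
$$
for $I=[t_0,t_1]$ with $|I|\le1$. Taking $I$ short proves uniqueness.

By Theorem \ref{det}(iii), Lemma \ref{conv} and Fubini's theorem, for almost every $s\in(0,1)$ the operator $U_{0,s}$ almost surely maps $C(\mT)$ into the Lipschitz functions. Given $t>0$, choose such an $s<t$. Since $Z_t=U_{t-s,t}Z_{t-s}$ and the increments of the noise are stationary, $u_t\in\mH$ almost surely. The Markov property is inherited from $h_t$.

(Step 2). Condition (O) holds by Proposition \ref{P2} or Theorem \ref{P1}. The map $\varphi\mapsto h$ is continuous from $\mH$ to $\mX$. So (ii) follows from Theorem \ref{SF}.

(Step 3). We prove (iii). By Theorem \ref{SF}, there is $r>0$ such that
$$
\|\cR_1(h,\cdot)-\cR_1(0,\cdot)\|_\TV\le\tfrac12\qquad\text{if }\|h\|_\infty\le r.
$$
Let $\Omega_{n,\eps}$ be the event that the analogue of $\xi_1$ on each interval $[l,l+1]$, $0\le l<n$, has norm at most $\eps\le c_0$. A centred Gaussian measure on a separable Banach space charges every ball about the origin. By independence, $p_0:=\mP(\Omega_{n,\eps})>0$.

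On $\Omega_{n,\eps}$, Theorem \ref{det}(i) gives $\|U_{l,l+1}-\e^\Delta\|_{L^1\to L^\infty}\le C\eps$. For any $h\in\mX$, let $f$ be the multiple of $\e^h$ with mean one. Then $\|f\|_{L^1}=2\pi$, and so
$$
\|U_{0,n}f-1\|_\infty\le C\e^{-n}+C_n\eps.
$$
Choose $n$ large and then $\eps$ small. Since $h_n=(\log U_{0,n}f)^\circ$, we get $\|h_n\|_\infty\le r$ on $\Omega_{n,\eps}$, simultaneously for all initial values. Running two solutions with the same noise up to time $n$, we obtain
$$
\sup_{\varphi_1,\varphi_2\in\mH}\|\cP_{n+1}(\varphi_1,\cdot)-\cP_{n+1}(\varphi_2,\cdot)\|_\TV\le2(1-p_0)+p_0=2-p_0.
$$
Thus $\cP_{n+1}$ contracts the total variation distance between probability measures on $\mH$ by the factor $1-p_0/2$. It has a unique fixed point $\mu$. As $\cP_t$ commutes with $\cP_{n+1}$, the measure $\mu$ is invariant for every $\cP_t$. Iterating the contraction gives \eqref{unif}.
\end{proof}

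The arithmetic condition in (H1) cannot be removed.

\begin{corollary}\label{iff}
Let $\alpha\in(0,2]$. Suppose that $\sum_k|\beta_k|\exp(\log^5|k|)<\infty$, and that $\beta_k=0$ exactly when $\beta_{-k}=0$. The following are equivalent:
\begin{enumerate}[(a)]
\item $\gcd\{k\ge1:\beta_k\ne0\}=1$;
\item $\cP_t$ is strong Feller for some $t>0$, or equivalently for all $t>0$;
\item \eqref{unif} holds for some probability measure $\mu$ and some $C,\gamma_*>0$.
\end{enumerate}
\end{corollary}
\begin{proof}
By Theorem \ref{Main}, (a) implies (c), and (b) for all $t$. Suppose that all forced wave numbers are divisible by some $D\ge2$. Let $\mathcal T$ be the translation by $2\pi/D$, which commutes with $U_{0,t}$, and let $\mH_D:=\{u\in\mH:\mathcal Tu=u\}$. Then $u_t\in\mH_D$ if and only if $U_{0,t}(\mathcal T\e^h-\e^h)=0$.

Here $Y'$ is locally bounded, so $v=\Gamma_\cdot(Y')f$ satisfies $\|\dot v-v''\|\le C\|v\|_{H^1}$ with a random constant. By backward uniqueness \cite{LM}, such a function with $f\in H^1$ vanishes at a positive time only if $f=0$. Hence $\cP_t1_{\mH_D}=1_{\mH_D}$ for all $t$. Since $\mH_D$ is a proper closed subspace, this excludes (b) and (c).
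\end{proof}

\begin{remark}\rm
The exponent $-\frac12$ in (H2) is the limit of the present setting. If $|\beta_k|=|k|^{1/2}$, then $\sum_k\sigma_k^2=\infty$ and $V_t$ is no longer a function. For $\alpha=2$, even the stochastic convolution in \eqref{mild} then leaves $\mH$. We do not claim that the decay rate in (H1) or the lower bound in (H2) is optimal.
\end{remark}

\section{Appendix: A deterministic linear equation}

For $b\in\mL$ and $t\in[0,1]$, consider
\begin{align}\label{lin}
v_t=\e^{t\Delta}f+\int_0^t\e^{(t-s)\Delta}(2b_sv_s'+b_s^2v_s)\dif s.
\end{align}
Let $q\in\{1,2,\infty\}$, where for $q=\infty$ the initial value is taken in $C(\mT)$. Put $p':=p/(p-1)<2$ and
$$
[v]_q:=\sup_{t\le1}\|v_t\|_{L^q}+\|v'\|_{L^{p'}(0,1;L^q)}.
$$

\begin{theorem}\label{det}
For $f\in L^q$, equation \eqref{lin} has a unique solution $v_t=\Gamma_t(b)f$ with $[v]_q<\infty$. It is continuous in $t$ and in $b$. There is $c_0>0$ such that the following hold.
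\begin{enumerate}[(i)]
\item On $\{\|b\|_\mL\le c_0\}$, the map $b\mapsto\Gamma_t(b)$ is smooth for the operator norm on $L^q$, and its first two derivatives are bounded uniformly in $t$. On this set,
$$
\|\Gamma_t(b)-\e^{t\Delta}\|_{L^q\to L^q}+\|\Gamma_1(b)-\e^\Delta\|_{L^1\to L^\infty}\le C\|b\|_\mL.
$$
\item If $f\ge0$ is continuous, then $\Gamma_t(b)f\ge\min f$.
\item For almost every $t$, $\Gamma_t(b)$ maps $C(\mT)$ into the Lipschitz functions.
\item If $f\in H^1(\mT)$ is strictly positive, then $g:=\log v$ has $g'\in L^p(0,1;L^\infty)$ and
$$
g_t=\e^{t\Delta}\log f+\int_0^t\e^{(t-s)\Delta}(g_s'+b_s)^2\dif s.
$$
\end{enumerate}
\end{theorem}
\begin{proof}
We have $\|\p_x\e^{t\Delta}\|_{L^q\to L^q}\le Ct^{-1/2}$, and $t^{-1/2}\in L^{p'}(0,1)$. Hence
\begin{gather*}
\Big[\e^{\cdot\Delta}f+\int_0^\cdot\e^{(\cdot-s)\Delta}F_s\dif s\Big]_q\le C\big(\|f\|_{L^q}+\|F\|_{L^1(0,1;L^q)}\big),\\
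\|2bv'+b^2v\|_{L^1(0,1;L^q)}\le(2\|b\|_\mL+\|b\|_\mL^2)[v]_q.
\end{gather*}
For small $c_0$, the Neumann series of \eqref{lin} therefore converges uniformly for complex $b$ with $\|b\|_\mL\le2c_0$. This gives existence, uniqueness, the bounds on the derivatives, and
\begin{align}\label{near}
[v-\e^{\cdot\Delta}f]_q\le C\|b\|_\mL\|f\|_{L^q}.
\end{align}
A general $b$ is treated, here and below, by cutting $[0,1]$ into finitely many intervals on which its norm is at most $c_0$.

By \eqref{near} with $q=1$ and the embedding $W^{1,1}(\mT)\subset C(\mT)$, there is $s\in[\frac12,1]$ with $\|v_s-\e^{s\Delta}f\|_\infty\le C\|b\|_\mL\|f\|_{L^1}$. Restarting at time $s$ and using \eqref{near} with $q=\infty$ completes the proof of (i).

For smooth $b$, (ii) is the maximum principle, since $b^2\ge0$. The general case follows by continuity in $b$.

For (iii), let $\|f\|_\infty\le1$. Then $\phi(t):=\|v_t'\|_\infty$ satisfies
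$$
\phi(t)\le Ct^{-1/2}+C\int_0^t(t-s)^{-1/2}\big(\|b_s\|_\infty\phi(s)+\|b_s\|_\infty^2\big)\dif s.
$$
For small $c_0$, the right-hand side is an order-preserving contraction of $L^{p'}(0,1)$. So $\phi$ is bounded almost everywhere by its fixed point, which does not depend on $f$. As $C(\mT)$ is separable, (iii) follows.

For (iv), note that $\|\p_x\e^{t\Delta}f\|_\infty\le Ct^{-1/4}\|f'\|$ belongs to $L^p(0,1)$, because $p<4$. By Young's inequality, convolution with $t^{-1/2}$ maps $L^{p/2}(0,1)$ into $L^p(0,1)$. Hence, for small $c_0$, the Neumann series also converges in the norm $\sup_t\|v_t\|_\infty+\|v'\|_{L^p(0,1;L^\infty)}$, continuously in $(f,b)$. For smooth $f$ and $b$ we have $\dot g=g''+(g'+b)^2$. By (ii), we can pass to the limit in the integral form of this equation.
\end{proof}

\end{document}
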